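\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
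\newcommand{\att}{\mathscr{A}}

\begin{document}

\title[Mixing for NLS: an elementary proof]{An elementary proof of exponential mixing\\ for Schr\"odinger equations with two-mode bounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Chen, Xiang and Zhang: the locally damped nonlinear Schr\"odinger equation on the circle, driven by Haar noise on two Fourier modes, is exponentially mixing in $H^1$, and its invariant measure is carried by smooth functions. The coupling construction is replaced by one integration by parts, Carleman estimates by an explicit Lyapunov functional, and Bourgain spaces by an averaging lemma in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

A damped system with a random force is expected to forget its initial state, even if the force reaches only a few degrees of freedom. For parabolic PDEs, the proofs of this fact use the regularization of the flow. The nonlinear Schr\"odinger (NLS) equation does not regularize, and if the damping vanishes on part of the domain, even the decay of energy is not apparent.

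Chen, Xiang and Zhang \cite{CXZ} overcame both obstacles on the circle, for a bounded noise with two Fourier modes. Their argument rests on Carleman estimates and nonlinear smoothing from \cite{CXZZ}, on the coupling and measure transformation theory of \cite{KNS,NZZ}, and on a reduction to a compact phase space from \cite{LWXZZ}. The purpose of this paper is to prove the same theorem without any of these results. We use only local well-posedness in the algebras $H^m(\T)$, $m\ge1$, and textbook facts of analysis and probability.

\subsection{Main result}
Let $\T=\R/2\pi\Z$ and let $p\ge3$ be an odd integer. The equation is
\begin{equation}\label{NLS}
\left\{\begin{array}{l}
iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+\eta(t,x),\\
u(0,\cdot)=u_0\in H^1(\T),
\end{array}\right.
\end{equation}
and its energy is
\[
E(u)=\frac12\int_\T|u|^2+\frac12\int_\T|u_x|^2+\frac1{p+1}\int_\T|u|^{p+1}.
\]
Put $h_0=\mathbf 1_{[0,1)}$. For $j\ge1$ and $l\ge0$, let $h_{jl}$ be equal to $1$ on the left half of $[l2^{-j},(l+1)2^{-j})$, to $-1$ on its right half, and to $0$ elsewhere. The assumptions are those of \cite{CXZ}.

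\begin{itemize}
\item[$(\mathbf{S1})$] (Damping) $a\in C^\infty(\T)$, $a\ge0$ and $a\not\equiv0$.

\item[$(\mathbf{S2})$] (Noise) $\eta(t,x)=b_0\eta_0(t)+b_1\eta_1(t)e^{ix}$, where $b_0,b_1>0$ and $\eta_0,\eta_1$ are independent copies of
\[
\sum_{k\ge0}(\xi_k^1+i\xi_k^2)h_0(t-k)+\sum_{j\ge1}\sum_{l\ge0}c_j(\xi^1_{jl}+i\xi^2_{jl})h_{jl}(t).
\]
The weights are $c_j=cj^{-q}$ with $c>0$, $q>1$. The real coefficients $\xi$ are i.i.d., with a density $\rho$ that is Lipschitz on $\R$, vanishes outside $[-1,1]$, and satisfies $\rho(0)>0$.
\end{itemize}

The restrictions of $\eta$ to the intervals $[n-1,n)$ are i.i.d.\ up to translation, so $u_n=u(n)$ is a Markov chain in $H^1(\T)$.

\begin{maintheorem}
Under $(\mathbf{S1})$ and $(\mathbf{S2})$, the chain $(u_n)$ has exactly one invariant measure $\mu\in\mathcal P(H^1(\T))$. Its support is compact in $H^1(\T)$ and bounded in every $H^m(\T)$; in particular $\mu(H^1\setminus C^\infty)=0$. There are $C,\gamma>0$ such that
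\begin{equation}\label{mixing}
\|\mathscr D(u_n)-\mu\|_L^*\le C(1+E(u_0))e^{-\gamma n}\quad\text{for all }u_0\in H^1(\T),\ n\in\N,
\end{equation}
where $\mathscr D(u_n)$ is the law of $u_n$ and $\|\cdot\|_L^*$ is the dual-Lipschitz distance over $H^1(\T)$.
\end{maintheorem}

\begin{remark}
The only properties of the weights used below are $c_j>0$, $\sum c_j<\infty$ and $2^jc_j\to\infty$. Hence the proof also covers $c_j=A^{-j}$ for every $A\in(1,2)$. We do not discuss the extension to abstract observable noises in \cite[Section 5]{CXZ}.
\end{remark}

\subsection{Strategy and ingredients}
We first prove mixing for test functions that are Lipschitz in $L^2$, and return to $H^1$ at the end. The advantage is that a ball of $H^1$ is already compact in $L^2$.

\subsubsection{A criterion without coupling}
Suppose that the linearized flow contracts high frequencies. It then remains to offset finitely many directions by varying the noise. We do so only in the mean, with controls that are polynomials in the noise coefficients. Such controls exist by a density argument in a Hilbert space, and they can be integrated by parts directly. This yields a gradient estimate, and exponential mixing follows in a few lines (Theorem~\ref{thm:criterion}). There is no pseudo-inverse, no exceptional set of noises to cut out, and no second derivative of the flow.

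\subsubsection{Deterministic NLS: stability, averaging, and control}
The criterion is verified as follows.
\begin{itemize}
\item The energy, the mass and a Morawetz term combine into a strict Lyapunov functional (Proposition~\ref{prop:lyapunov}).

\item High frequencies see only the spatial mean of a potential. So the linearized flow damps them at the mean rate of $a$ (Proposition~\ref{prop:high}). Applied to finite differences in $x$, the same fact shows that the attractor is smooth and provides the passage from $L^2$ to $H^1$ (Corollary~\ref{cor:regularity}).

\item Along a smooth solution, all iterated Lie brackets are Lipschitz in time. They are separated from the noise by testing against single Haar functions, which gives approximate controllability (Proposition~\ref{prop:control}).
\end{itemize}

\subsection{Related literature}

\subsubsection{Parabolic equations}
Gradient estimates obtained by an approximate integration by parts, and their use for spectral gaps, are due to Hairer and Mattingly \cite{HM06,HM08}, who treat white noise. Section~\ref{sec:criterion} adapts their method to bounded product noise; the underlying two-norm inequality goes back to Doeblin and Fortet \cite{DF}. Kuksin, Nersesyan and Shirikyan \cite{KNS} proved mixing for degenerate Haar noise by coupling, and introduced the notion of observability used in Section~\ref{sec:control}. The generation of new modes by the nonlinearity is the method of Agrachev and Sarychev \cite{AS}; see \cite{Sar} for NLS.

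\subsubsection{Dispersive equations}
Polynomial mixing for white-forced NLS was proved in \cite{DO}, and exponential mixing for wave and Schr\"odinger equations with localized bounded noise in \cite{LWXZZ,CXZZ}. We take two ideas from \cite{CXZ}: the linearized flow is a contraction up to a compact operator, and modes are generated by the rule $l\mapsto 2k-l$.

For Brownian forcing and strictly positive damping, Liu and Lu \cite{LL} and Liu, Lu and Shi \cite{LLS} have since studied the cubic wave and Schr\"odinger equations in three dimensions, following \cite{LLL}. They work in a topology weaker than that of the energy, offset a compact defect using only the density of the Malliavin range, and recover the energy topology from extra regularity. Our proof shares these three features. Their criteria are proved by coupling, and do not cover the noise $(\mathbf{S2})$.

Uniform decay of the energy under localized damping was proved by Le Balc'h and Martin \cite{LM}, with Carleman estimates and Morawetz multipliers, and was extended in \cite{CXZZ}. A modified energy containing a Morawetz term is used for a scattering problem in \cite{LS}. Smoothness of attractors for damped NLS originates with Goubet \cite{Gou}, and our finite difference inequality is in the spirit of the quasi-stability method \cite{CL}.

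\subsection{Organization}
Section~\ref{sec:criterion} contains the abstract criterion. Its hypotheses are checked for NLS in Sections~\ref{sec:dynamics} and~\ref{sec:control}. The Main Theorem is deduced in Section~\ref{sec:proof}.

\subsection{Notation and convention}
\mbox{}

\noindent$\bullet$ \textit{Function spaces.} All spaces are regarded as real, and $\cL(H)$ denotes the bounded real-linear operators on $H$. The space $L^2=L^2(\T;\C)$ has the inner product $\langle u,v\rangle=\re\int_\T u\bar v$ and the norm $\|\cdot\|$. We write $\Pi_N$ for the projection onto the Fourier modes $|k|\le N$, and $\Delta_\tau u=u(\cdot+\tau)-u$.

\noindent$\bullet$ \textit{Measures.} We set $\osc_Yg=\sup_Yg-\inf_Yg$. The distance $\|\mu-\nu\|_L^*$ is the supremum of $|\int g\,d\mu-\int g\,d\nu|$ over all $g\colon H^1\to\R$ with $\sup|g|+\operatorname{Lip}(g)\le1$. It is a complete metric on the set $\mathcal P(H^1)$ of Borel probability measures, and it induces weak convergence \cite[Section 1.2]{KS}.

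\noindent$\bullet$ \textit{Constants.} The value of $C$ may vary between occurrences.

\section{Mixing via a gradient estimate}\label{sec:criterion}

\subsection{General criterion}
Let $X\subset H$ be separable Hilbert spaces, with dense and compact embedding. In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H$. Closed balls of $X$ are compact in $H$, and \emph{we always give them the metric of $H$}. Fix such a ball $B$, centered at the origin.

Let $I$ be a countable set. The compact space $K=[-1,1]^I$ carries the product measure $\ell$ whose factors have the density $\rho$. Given $S\colon X\times K\to X$ and independent variables $\xi^{(n)}$ with law $\ell$, define
\[
S_0(u)=u,\qquad S_n(u)=S(S_{n-1}(u),\xi^{(n)}),\qquad P_ng(u)=\E g(S_n(u)).
\]
We also view $S_n$ as a map on $X\times K^n$. The first two hypotheses are the following.

\begin{itemize}
\item[$(\mathbf{H1})$] \textbf{Regularity.} The map $S$ and its derivatives $J=D_uS\in\cL(X)$ and $A_i=\partial_{\xi_i}S\in X$ are continuous on $X\times K$. Each $J(u,\xi)$ extends to an element of $\cL(H)$. For every closed ball $B'$ of $X$, the maps $S,A_i\colon B'\times K\to H$ and $J\colon B'\times K\to\cL(H)$ are continuous.

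\item[$(\mathbf{H2})$] \textbf{Dissipativity.} The sets $S_n(B\times K^n)$ are bounded in $X$, and lie in $B$ for $n\ge n_0$. For every $\varepsilon>0$ and all sufficiently large $n$, the event $\{\sup_{u\in B}\|S_n(u)\|\le\varepsilon\}$ has positive probability.
\end{itemize}

For $n\ge n_0$, let $B_n$ be the closure in $H$ of $\bigcup_{k\ge n}S_k(B\times K^k)$. These are decreasing compact subsets of $B$, and their intersection $\att$ is called the \emph{attractor}. By compactness, each neighborhood of $\att$ in $B$ contains some $B_n$. Moreover,
\begin{equation}\label{attractor}
S(B_n\times K)=B_{n+1}\subset B_n,\qquad \att\subset S(\att\times K).
\end{equation}
The equality holds because a continuous map on a compact space commutes with taking closures. For the last inclusion, write $u\in\att$ as $S(v_n,\xi_n)$ with $v_n\in B_n$, and pass to a convergent subsequence of $(v_n,\xi_n)$.

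\begin{itemize}
\item[$(\mathbf{H3})$] \textbf{Contraction of high frequencies.} There are $q_0\in(0,1)$ and an orthogonal projection $\Pi$ of finite rank in $H$ such that $\|J(u,\xi)(\Id-\Pi)\|_{\cL(H)}\le q_0$ on $B\times K$.

\item[$(\mathbf{H4})$] \textbf{Approximate controllability on the attractor.} For each $u\in\att$ and $\ell$-almost every $\xi$, the vectors $A_i(u,\xi)$, $i\in I$, span a dense subspace of $H$.
\end{itemize}

For $g\in C^1(X)$ and $Y\subset X$, put
\[
[g]_Y=\sup\{|Dg(u)v|:\ u\in Y,\ v\in X,\ \|v\|\le1\}.
\]
As $B$ is convex, $|g(u)-g(u')|\le[g]_B\|u-u'\|$ for $u,u'\in B$. As $K$ is compact, $(\mathbf{H1})$ allows differentiation under the expectation, and $P_n$ maps $C^1(X)$ to itself.

\begin{theorem}\label{thm:criterion}
Assume $(\mathbf{H1})$--$(\mathbf{H4})$. There are $C,\gamma_0>0$ such that
\[
\osc_BP_ng\le Ce^{-\gamma_0n}[g]_B\quad\text{for all }n\ge n_0\text{ and }g\in C^1(X)\text{ with }[g]_B<\infty.
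\]
\end{theorem}

\subsection{Gradient estimate}
Set $q_1=(1+q_0)/2$.

\begin{lemma}\label{lem:gradient}
There are $n_1\ge n_0$ and $C>0$ such that, with $Y=B_{n_1}$,
\begin{equation}\label{gradient}
[P_1g]_Y\le q_1[g]_Y+C\osc_Yg
\end{equation}
for every $g\in C^1(X)$ for which the right-hand side is finite.
\end{lemma}

\begin{proof}
By a polynomial on $K$ we mean a real polynomial in finitely many coordinates. Polynomials are dense in $C(K)$, and hence in $L^2(K,\ell)$.

Fix $u_*\in\att$. The functions $\phi(\xi)A_i(u_*,\xi)$, with $\phi$ a polynomial and $i\in I$, span a dense subspace of $L^2(K,\ell;H)$. Indeed, if $Z$ is orthogonal to all of them, then $\langle Z(\xi),A_i(u_*,\xi)\rangle=0$ for every $i$ and almost every $\xi$, so $Z=0$ by $(\mathbf{H4})$.

Let $(e_k)$ be an orthonormal basis of the finite-dimensional space $\Pi H$. By this density, there are finitely many polynomials $\phi_{ik}$ such that
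\begin{equation}\label{control}
\sum_k\E\Big\|J(u,\xi)e_k-\sum_i\phi_{ik}(\xi)A_i(u,\xi)\Big\|<q_1-q_0
\end{equation}
at $u=u_*$. By $(\mathbf{H1})$, the same polynomials satisfy \eqref{control} for all $u$ in a neighborhood of $u_*$ in $B$. Finitely many such neighborhoods cover $\att$, and therefore cover $Y=B_{n_1}$ for some $n_1$. Thus \eqref{control} holds for each $u\in Y$, with polynomials taken from a fixed finite list.

Let $u\in Y$ and $v\in X$, $\|v\|\le1$. Define
\[
\phi_i=\sum_k\langle v,e_k\rangle\phi_{ik},\qquad w(\xi)=J(u,\xi)v-\sum_i\phi_i(\xi)A_i(u,\xi)\in X.
\]
Splitting $v=(\Id-\Pi)v+\Pi v$ and using $(\mathbf{H3})$ and \eqref{control}, we get $\E\|w\|\le q_1$. By \eqref{attractor}, $S(u,\xi)\in Y$ for all $\xi$. So the function $G(\xi)=g(S(u,\xi))-g(u)$ satisfies $|G|\le\osc_Yg$, and the chain rule gives
\[
D(P_1g)(u)v=\E\big[Dg(S(u,\xi))w\big]+\sum_i\E\big[\phi_i\,\partial_{\xi_i}G\big].
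\]
The first term is at most $q_1[g]_Y$ in absolute value. Since $\rho$ is Lipschitz and $\rho(\pm1)=0$, we have, with the other coordinates fixed,
\[
\Big|\int_{-1}^1\phi_i\,(\partial_{\xi_i}G)\,\rho(\xi_i)\,d\xi_i\Big|
=\Big|\int_{-1}^1G\,\partial_{\xi_i}\big(\phi_i\rho(\xi_i)\big)\,d\xi_i\Big|\le C\osc_Yg.
\]
The constant and the number of indices $i$ depend only on $\rho$ and on the finite list of polynomials. This proves \eqref{gradient}.
\end{proof}

\subsection{From the gradient estimate to mixing}

\begin{proof}[\rm\bf Proof of Theorem~\ref{thm:criterion}]
Since $Y$ is invariant, $\osc_YP_ng\le\osc_Yg$. Iterating \eqref{gradient} therefore gives $[P_ng]_Y\le q_1^n[g]_Y+C\osc_Yg$. The map $S_{n_1}$ sends $B$ into $Y$, and its derivative is bounded in $\cL(H)$ on $B\times K^{n_1}$ by $(\mathbf{H1})$ and $(\mathbf{H2})$. Hence $[P_{n_1+n}g]_B\le C[P_ng]_Y$. As $Y\subset B$, there is $C_1\ge1$ such that, for all sufficiently large $k$ and all $g$,
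\begin{equation}\label{DF1}
[P_kg]_B\le\tfrac12[g]_B+C_1\osc_Bg.
\end{equation}

Fix such a $k\ge n_0$ for which the event in $(\mathbf{H2})$, with $\varepsilon=1/(16C_1)$, has probability $\varkappa>0$. For $u,u'\in B$, the difference $|g(S_k(u))-g(S_k(u'))|$ is at most $2\varepsilon[g]_B$ on this event, and at most $\osc_Bg$ outside it. Thus
\begin{equation}\label{DF2}
\osc_BP_kg\le(1-\varkappa)\osc_Bg+\frac{\varkappa}{8C_1}[g]_B.
\end{equation}
For the seminorm $|g|_*=\osc_Bg+\frac{\varkappa}{2C_1}[g]_B$, inequalities \eqref{DF1} and \eqref{DF2} yield
\[
|P_kg|_*\le\Big(1-\frac\varkappa2\Big)\osc_Bg+\frac34\cdot\frac{\varkappa}{2C_1}[g]_B\le\Big(1-\frac\varkappa4\Big)|g|_*.
\]
Finally, write $n=jk+m$ with $j\ge0$ and $n_0\le m<n_0+k$. Since $S_m$ maps $B$ to itself,
\[
\osc_BP_ng\le\osc_BP_{jk}g\le(1-\varkappa/4)^j|g|_*\le Ce^{-\gamma_0n}[g]_B.\qedhere
\]
\end{proof}

\section{Global dynamics of the damped equation}\label{sec:dynamics}

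Put $\cN(u)=|u|^{p-1}u$ and $f=-i\eta$. Equation \eqref{NLS} becomes
\begin{equation}\label{det}
u_t=F_0(u)+f,\qquad F_0(u)=iu_{xx}-au-i\cN(u),
\end{equation}
where $f$ is bounded with values in $\cH=\C\oplus\C e^{ix}$. The vectors $(\sigma_1,\dots,\sigma_4)=(-ib_0,\,b_0,\,-ib_1e^{ix},\,b_1e^{ix})$ form a real basis of $\cH$, and on $[0,1)$ the force is
\begin{equation}\label{force}
f_\xi(t)=\sum_{r=1}^4\zeta_r(t)\sigma_r,\qquad \zeta(t)=\xi_0+\sum_{j\ge1}\sum_{0\le l<2^j}c_j\xi_{jl}h_{jl}(t)\in\R^4.
\end{equation}
Here $\xi_0,\xi_{jl}\in[-1,1]^4$, and $\xi\in K$ is the family of all their components. Since $\sum c_j<\infty$, the map $\xi\mapsto f_\xi$ is continuous from $K$ to $L^\infty(0,1;\cH)$. We apply Section~\ref{sec:criterion} with
\[
X=H^1,\qquad H=L^2,\qquad S(u_0,\xi)=u(1),
\]
where $u$ solves \eqref{det} with $f=f_\xi$. An important role is played by the mean damping
\[
\alpha=\frac1{2\pi}\int_\T a>0.
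\]

Recall the local theory. For integers $m\ge1$ the space $H^m$ is an algebra, so the Duhamel formula for $e^{it\partial_x^2}$ has a unique local solution in $C_tH^m$, which depends smoothly on $(u_0,f)$. By the inequality $\|\cN(u)\|_{H^m}\le C\|u\|_{L^\infty}^{p-1}\|u\|_{H^m}$ and Gronwall's lemma, a bound in $H^1$ on a finite time interval implies a bound in $H^m$ there, in terms of $\|u_0\|_{H^m}$ and $f$.

\subsection{Global stability via a Lyapunov functional}

\begin{proposition}\label{prop:lyapunov}
There are $C_0,\beta>0$ with the following property. If $u_0\in H^1$ and $f\colon\R^+\to\cH$ satisfies $\|f(t)\|_{H^1}\le\delta$ for all $t$, then the solution of \eqref{det} is global and
\begin{equation}\label{decay}
E(u(t))\le C_0\big(e^{-\beta t}E(u_0)+\delta^2+\delta^{p+1}\big),\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{decay} on the interval of existence, and by continuous dependence we may take $u_0$ smooth. Since $\alpha-a$ has mean zero, there is a real $\chi\in C^\infty(\T)$ with $\chi'=\alpha-a$. Define
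\[
M(u)=\im\int_\T\chi\,\bar uu_x,\qquad \Lambda(u)=E(u)-\frac12M(u)+\frac{L-1}2\|u\|^2.
\]
For each large $L$, the functional $\Lambda$ is bounded above and below by positive multiples of $E$.

Suppose first that $f=0$, and put $\kappa=\frac{p-1}{2(p+1)}\in(0,1)$. The equation gives the local momentum law
\[
\partial_t\im(\bar uu_x)=-2\partial_x\big(|u_x|^2+\kappa|u|^{p+1}\big)+\tfrac12\partial_x^3|u|^2-2a\im(\bar uu_x).
\]
We integrate it against $\chi$ and use $\chi''=-a'$. Together with the mass and energy identities, this reads
\begin{align*}
\frac{d}{dt}\,\frac12\|u\|^2&=-\int a|u|^2,\\
\frac{d}{dt}E&=-\int a\big(|u|^2+|u_x|^2+|u|^{p+1}\big)-\re\int a'\bar uu_x,\\
\frac{d}{dt}M&=2\int(\alpha-a)\big(|u_x|^2+\kappa|u|^{p+1}\big)-\re\int a'\bar uu_x-2\im\int a\chi\,\bar uu_x.
\end{align*}
In $\Lambda$ the terms $\int a|u_x|^2$ cancel, and we obtain
\[
\frac{d\Lambda}{dt}=-\alpha\|u_x\|^2-\int\big(\kappa\alpha+(1-\kappa)a\big)|u|^{p+1}-L\int a|u|^2-\frac12\re\int a'\bar uu_x+\im\int a\chi\,\bar uu_x.
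\]

For all $\tau\in\R$ we have $0\le a(x+\tau)\le a(x)+a'(x)\tau+\frac12\|a''\|_{L^\infty}\tau^2$. This implies Glaeser's inequality $|a'|^2\le2\|a''\|_{L^\infty}a$ (see \cite{Gla}). Hence $|a'|+|a\chi|\le C\sqrt a$, and the last two integrals are together at most $\frac\alpha2\|u_x\|^2+C\int a|u|^2$, with $C$ independent of $L$. Fixing $L$ large, we arrive at
\[
\frac{d\Lambda}{dt}\le-\frac\alpha2\|u_x\|^2-\kappa\alpha\int|u|^{p+1}-\int a|u|^2.
\]
Multiplying $|u(x)|^2\le2|u(y)|^2+4\pi\|u_x\|^2$ by $a(y)$ and integrating in $x$ and $y$ gives $\|u\|^2\le C(\|u_x\|^2+\int a|u|^2)$. Therefore $\frac{d}{dt}\Lambda\le-2\beta\Lambda$ for some $\beta>0$.

A force adds the term $D\Lambda(u)f$ to this derivative. By the H\"older and Young inequalities,
\[
|D\Lambda(u)f|\le C\delta\Big(\|u\|_{H^1}+\int|u|^p\Big)\le C\delta\big(\Lambda^{1/2}+\Lambda^{p/(p+1)}\big)\le\beta\Lambda+C(\delta^2+\delta^{p+1}).
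\]
Gronwall's lemma now gives \eqref{decay}.
\end{proof}

Let $\delta_*=\max_K\|f_\xi\|_{L^\infty(0,1;H^1)}$. From now on, $B$ is a closed ball of $H^1$ centered at $0$ and containing $\{E\le C_0(1+\delta_*^2+\delta_*^{p+1})\}$. By \eqref{decay},
\begin{equation}\label{absorb}
S_n(u_0)\in B\quad\text{whenever }E(u_0)\le e^{\beta n}.
\end{equation}

The linearization of \eqref{det} along a solution $u$ is
\begin{equation}\label{lin}
v_t=DF_0(u)v=iv_{xx}+Vv+W\bar v,
\end{equation}
where $V=-a-i\frac{p+1}2|u|^{p-1}$ and $W=-i\frac{p-1}2|u|^{p-3}u^2$. These potentials are bounded, so \eqref{lin} has a strongly continuous propagator $\cR(t,s)$ on $L^2$. We have
\begin{equation}\label{JA}
J(u_0,\xi)=\cR(1,0),\qquad A_i(u_0,\xi)=\int_0^1\cR(1,t)\,\partial_{\xi_i}f_\xi(t)\,dt.
\end{equation}

\begin{lemma}\label{lem:H12}
Hypotheses $(\mathbf{H1})$ and $(\mathbf{H2})$ hold. For each closed ball $B'$ of $H^1$, the map $(u_0,\xi)\mapsto(V,W)$ is continuous from $B'\times K$ to $C([0,1]\times\T)^2$.
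\end{lemma}

\begin{proof}
The continuity of $S,J,A_i$ on $X\times K$ follows from the smooth dependence on $(u_0,f)$. Solutions issued from $B'$ are uniformly bounded in $H^1\subset L^\infty$. So for two of them, Gronwall's lemma gives
\[
\sup_{t\in[0,1]}\|u(t)-u'(t)\|\le C\big(\|u_0-u_0'\|+\|f_\xi-f_{\xi'}\|_{L^\infty(0,1;L^2)}\big).
\]
Since $\|z\|_{L^\infty}^2\le C\|z\|\|z\|_{H^1}$, the map $(u_0,\xi)\mapsto u$ is continuous from $B'\times K$ to $C([0,1]\times\T)$, and so are $V$ and $W$. By Gronwall's lemma again, $\cR(t,s)\in\cL(L^2)$ depends continuously on $(V,W)$, uniformly in $0\le s\le t\le1$. In view of \eqref{JA}, this proves $(\mathbf{H1})$.

The first part of $(\mathbf{H2})$ follows from \eqref{decay} and \eqref{absorb}, as $E$ is bounded on $B$. For $\delta>0$, the set $\{\xi:\|f_\xi\|_{L^\infty(0,1;H^1)}<\delta\}$ is a neighborhood of $0$ in $K$, and it has positive measure because $\rho(0)>0$. So with positive probability the force is smaller than $\delta$ throughout $[0,n]$. Taking $\delta$ small and $n$ large in \eqref{decay} gives the second part.
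\end{proof}

\subsection{High-frequency contraction via averaging}
Set $q_0=e^{-\alpha/2}$ and, as before, $q_1=(1+q_0)/2$. The next proposition contains $(\mathbf{H3})$.

\begin{proposition}\label{prop:high}
For each closed ball $B'$ of $H^1$ there is $N$ such that
\[
\|J(u_0,\xi)(\Id-\Pi_N)\|_{\cL(L^2)}\le q_0\quad\text{for all }(u_0,\xi)\in B'\times K.
\]
\end{proposition}

\begin{proof}
Let $\theta(t)=\frac1{2\pi}\int_0^t\int_\T V$, so that $\re\theta(1)=-\alpha$. If $v$ solves \eqref{lin}, then $y(t)=e^{-\theta(t)}e^{-it\partial_x^2}v(t)$ solves $y'=T(t)y$, where
\[
T(t)z=e^{-it\partial_x^2}\Big(\tilde V\,e^{it\partial_x^2}z+\tilde W\,\overline{e^{it\partial_x^2}z}\Big),\qquad \tilde V=V-\theta',\quad \tilde W=e^{\bar\theta-\theta}W.
\]
Let $\mathcal X$ be the space of pairs $(\tilde V,\tilde W)\in C([0,1]\times\T)^2$ such that $\int_\T\tilde V(t,x)\,dx=0$ for all $t$. By Lemma~\ref{lem:H12}, the pairs arising from $B'\times K$ form a compact subset of $\mathcal X$. On $\mathcal X$ consider the seminorms
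\[
\omega_N(\tilde V,\tilde W)=\sup_{t\in[0,1]}\ \sup_{\|z\|\le1,\ \Pi_Nz=0}\Big\|\int_0^tT(s)z\,ds\Big\|\le\|\tilde V\|_{L^\infty}+\|\tilde W\|_{L^\infty}.
\]

We claim that $\omega_N\to0$ uniformly on compact sets. The seminorms are equicontinuous, so it is enough to prove pointwise convergence on a set with dense span. We take the pairs $(\psi(t)e^{imx},0)$ with $m\ne0$ and $(0,\psi(t)e^{imx})$ with $m\in\Z$, where $\psi\in C^1([0,1];\C)$. For these pairs, $\int_0^tT(s)\,ds$ sends $\lambda e^{ikx}$, $\lambda\in\C$, respectively to
\[
\lambda e^{i(k+m)x}\int_0^t\psi(s)e^{im(2k+m)s}\,ds\qquad\text{and}\qquad\bar\lambda e^{i(m-k)x}\int_0^t\psi(s)e^{i(k^2+(m-k)^2)s}\,ds.
\]
If $|k|>N\ge|m|$, both time frequencies are at least $N$ in absolute value. An integration by parts then bounds the integrals by $C\|\psi\|_{C^1}/N$. Distinct modes have distinct images, so $\omega_N\le C\|\psi\|_{C^1}/N$ by Parseval's identity. The claim follows.

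Now let $v(0)=z$ with $\Pi_Nz=0$. From
\[
y(t)-z=\int_0^tT(s)z\,ds+\int_0^tT(s)(y(s)-z)\,ds
\]
and Gronwall's lemma, $\|y(1)-z\|\le C\omega_N\|z\|$, with $C$ depending only on $B'$. Hence
\[
\|v(1)\|=e^{-\alpha}\|y(1)\|\le e^{-\alpha}(1+C\omega_N)\|z\|,
\]
which is at most $q_0\|z\|$ for large $N$, uniformly on $B'\times K$.
\end{proof}

\subsection{Regularity via finite differences}

\begin{proposition}\label{prop:difference}
For every integer $m\ge1$ and every $R>0$ there is $C>0$ such that
\begin{equation}\label{difference}
\|\Delta_\tau\partial_x^mS(u_0,\xi)\|\le q_1\|\Delta_\tau\partial_x^mu_0\|+C|\tau|
\end{equation}
whenever $\|u_0\|_{H^m}\le R$, $\xi\in K$ and $\tau\in\R$.
\end{proposition}

\begin{proof}
The solution is bounded in $C([0,1];H^m)$ in terms of $m$ and $R$. Its derivative $y=\partial_x^mu$ is a mild solution in $L^2$ of $y_t=DF_0(u)y+G$. Here $G$ is the sum of $\partial_x^mf_\xi$ and a polynomial, with smooth coefficients, in $u,\bar u$ and their derivatives of order at most $m-1$. In particular $\|G(t)\|_{H^1}\le C$. The difference $w=\Delta_\tau y$ then solves
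\[
w_t=DF_0(u)w+Z,\qquad Z=(\Delta_\tau V)\,y(\cdot+\tau)+(\Delta_\tau W)\,\bar y(\cdot+\tau)+\Delta_\tau G,
\]
and $\|Z\|\le C(|\tau|+\|\Delta_\tau u\|_{L^\infty})$. Since $\Delta_\tau u$ has mean zero and $\|\Delta_\tau u_x\|\le\|w\|$,
\[
\|\Delta_\tau u\|_{L^\infty}^2\le C\|\Delta_\tau u\|\,\|\Delta_\tau u_x\|\le C|\tau|\,\|w\|.
\]
Thus $\|Z(t)\|\le\varepsilon\|w(t)\|+C_\varepsilon|\tau|$ for every $\varepsilon>0$.

Let $C_2$ be a bound for $\|\cR(t,s)\|_{\cL(L^2)}$, and take $\varepsilon\le1/(2C_2)$. The Duhamel formula for $\cR$ gives first $\sup_t\|w(t)\|\le2C_2\|w(0)\|+C_\varepsilon|\tau|$, and then
\[
\|w(1)\|\le\|J(u_0,\xi)w(0)\|+2C_2^2\varepsilon\|w(0)\|+C_\varepsilon|\tau|.
\]
With $N$ from Proposition~\ref{prop:high}, we have $\|\Pi_Nw(0)\|\le NR|\tau|$, and so
\[
\|J(u_0,\xi)w(0)\|\le q_0\|w(0)\|+C_2NR|\tau|.
\]
It remains to choose $\varepsilon$ so that $2C_2^2\varepsilon\le q_1-q_0$.
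\end{proof}

\begin{corollary}\label{cor:regularity}
The attractor $\att$ is bounded in $H^m$ for every $m\ge1$. Moreover, for every realization of the noise,
\begin{equation}\label{tail}
\|(\Id-\Pi_N)S_n(u_0)\|_{H^1}\le C\big(q_1^n+N^{-1}\big)\quad\text{for all }u_0\in B,\ n,N\ge1.
\end{equation}
\end{corollary}

\begin{proof}
The set $\att\subset B$ is bounded in $H^1$. Suppose that it is bounded in $H^m$, so that $D(\tau)=\sup_{u\in\att}\|\Delta_\tau\partial_x^mu\|$ is finite. By \eqref{attractor} and \eqref{difference}, $D(\tau)\le q_1D(\tau)+C|\tau|$, that is, $D(\tau)\le C|\tau|$. Dividing by $\tau$ and letting $\tau\to0$ shows that $\att$ is bounded in $H^{m+1}$.

Trajectories issued from $B$ are uniformly bounded in $H^1$. Iterating \eqref{difference} with $m=1$ therefore gives $\|\Delta_\tau\partial_xS_n(u_0)\|\le C(q_1^n+|\tau|)$. We square this inequality and average over $\tau\in[0,2/N]$. For $|k|>N$, the average of $|e^{ik\tau}-1|^2$ is $2-\frac Nk\sin\frac{2k}N\ge1$, so \eqref{tail} follows from Parseval's identity.
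\end{proof}

\section{Geometric control of the linearized equation}\label{sec:control}

As $\att\subset C^\infty(\T)$, hypothesis $(\mathbf{H4})$ is a consequence of the following statement.

\begin{proposition}\label{prop:control}
For $\ell$-almost every $\xi$ and every $u_0\in C^\infty(\T)$, the vectors $A_i(u_0,\xi)$, $i\in I$, span a dense subspace of $L^2$.
\end{proposition}

\subsection{Observability of the noise}
We need a weak form of the observability property of \cite{KNS}, in which all the coefficients are Lipschitz. This form has a very short proof.

\begin{lemma}\label{lem:observable}
For $\ell$-almost every $\xi$, the function $\zeta$ in \eqref{force} has the following property. If $\mathbf b\colon[0,1]\to\R^4$ and $d\colon[0,1]\to\R$ are Lipschitz and $\mathbf b\cdot\zeta+d=0$ almost everywhere, then $\mathbf b\equiv0$ and $d\equiv0$.
\end{lemma}

\begin{proof}
Let $t_{jl}=l2^{-j}$, and choose $\delta>0$ with $\rho>0$ on $[-\delta,\delta]$. The vectors $\xi_{jl}$ are i.i.d., and each open subinterval of $[0,1]$ contains $t_{jl}$ for infinitely many $(j,l)$. By the second Borel--Cantelli lemma, almost surely each open box with rational corners in $[0,1]\times[-\delta,\delta]^4$ contains $(t_{jl},\xi_{jl})$ for infinitely many $(j,l)$. Fix such a $\xi$. Every point of $[0,1]\times[-\delta,\delta]^4$ is then a limit of points $(t_{jl},\xi_{jl})$ with $j\to\infty$.

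Multiply the relation $\mathbf b\cdot\zeta+d=0$ by $2^jh_{jl}$ and integrate. Since $\zeta$ is bounded, freezing $\mathbf b$ and $d$ at $t_{jl}$ produces an error $O(2^{-j})$. As $\int h_{jl}=0$ and $2^j\int\zeta h_{jl}=c_j\xi_{jl}$, we find
\[
|\mathbf b(t_{jl})\cdot\xi_{jl}|\le\frac{C}{2^jc_j}\longrightarrow0\quad\text{as }j\to\infty.
\]
Hence $\mathbf b(t)\cdot z=0$ for all $t\in[0,1]$ and $z\in[-\delta,\delta]^4$. So $\mathbf b\equiv0$, and then $d\equiv0$.
\end{proof}

\subsection{Approximate controllability}

\begin{proof}[\rm\bf Proof of Proposition~\ref{prop:control}]
Let $\xi$ be as in Lemma~\ref{lem:observable}, and let $\varphi\in L^2$ be orthogonal to every $A_i(u_0,\xi)$. We show that $\varphi=0$.

By a \emph{field} we mean a polynomial $F(u)$ in $u,\bar u$ and finitely many of their $x$-derivatives, with coefficients in $C^\infty(\T;\C)$. Examples are $F_0$ and the constant fields $F(u)=\psi\in C^\infty(\T;\C)$. If $F$ is a field and $\sigma\in\cH$, then so are
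\[
\partial_\sigma F(u)=DF(u)\sigma,\qquad[F_0,F](u)=DF(u)F_0(u)-DF_0(u)F(u).
\]
Put $\Gamma_F(t)=\langle\varphi,\cR(1,t)F(u(t))\rangle$, and let $\cZ$ be the real vector space of fields with $\Gamma_F\equiv0$ on $[0,1]$.

\medskip\noindent\textit{Step 1: $\cZ$ is stable under $[F_0,\cdot\,]$ and under $\partial_\sigma$, $\sigma\in\cH$.}
The solution $u$ is bounded in every $H^m$. By the equation, it is Lipschitz in time with values in every $H^m$, and the same is true of $z(t)=F(u(t))$. The Duhamel formula gives
\[
\cR(1,t)z(t)=z(1)-\int_t^1\cR(1,s)\big(z_s-DF_0(u)z\big)\,ds,\qquad z_s=DF(u)\big(F_0(u)+f_\xi\big).
\]
Thus $\Gamma_F$ is Lipschitz for every field $F$, and almost everywhere
\[
\Gamma_F'=\Gamma_{[F_0,F]}+\sum_{r=1}^4\zeta_r\,\Gamma_{\partial_{\sigma_r}F}.
\]
If $F\in\cZ$, the left-hand side vanishes. Lemma~\ref{lem:observable} then shows that $[F_0,F]$ and all $\partial_{\sigma_r}F$ belong to $\cZ$.

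\medskip\noindent\textit{Step 2: $\cH\subset\cZ$.}
By \eqref{force} and \eqref{JA}, the continuous function $\Gamma_{\sigma_r}$ is orthogonal in $L^2(0,1)$ to $h_0$ and to all $h_{jl}$ with $j\ge1$. Orthogonality to the $h_{jl}$ means that it has the same average on all dyadic subintervals of $[0,\frac12)$, and likewise for $[\frac12,1)$. By continuity it is constant on $[0,1]$, and orthogonality to $h_0$ makes the constant zero.

\medskip\noindent\textit{Step 3: generation of all modes.}
Let $\psi\in\cZ$ be a constant field. By Step~1,
\[
-[F_0,\psi]=i\psi_{xx}-a\psi-iD\cN(u)\psi\in\cZ.
\]
The last term is a homogeneous polynomial of degree $p-1$ in $(u,\bar u)$, and the other terms do not depend on $u$. Applying $\partial_\sigma^{p-1}$, we get $iD\cN(\sigma)\psi\in\cZ$ for all $\sigma\in\cH$. For $\sigma=e^{ikx}$ with $k\in\{0,1\}$ and $\psi=\lambda e^{ilx}$,
\[
iD\cN(\sigma)\psi=i\tfrac{p+1}2\lambda e^{ilx}+i\tfrac{p-1}2\bar\lambda e^{i(2k-l)x}.
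\]
Consequently the set $\{l\in\Z:\C e^{ilx}\subset\cZ\}$ is stable under $l\mapsto-l$ and $l\mapsto2-l$, and hence under $l\mapsto l\pm2$. It contains $0$ and $1$ by Step~2, so it is all of $\Z$. Evaluating $\Gamma_\psi$ at $t=1$, we find $\langle\varphi,\lambda e^{ilx}\rangle=0$ for all $\lambda\in\C$ and $l\in\Z$. Therefore $\varphi=0$.
\end{proof}

\section{Exponential mixing in the energy space}\label{sec:proof}

\begin{proof}[\rm\bf Proof of the Main Theorem]
Hypotheses $(\mathbf{H1})$ and $(\mathbf{H2})$ hold by Lemma~\ref{lem:H12}, $(\mathbf{H3})$ by Proposition~\ref{prop:high}, and $(\mathbf{H4})$ by Corollary~\ref{cor:regularity} and Proposition~\ref{prop:control}. So Theorem~\ref{thm:criterion} applies. Below, $g\colon H^1\to\R$ is any function with $\sup|g|+\operatorname{Lip}(g)\le1$.

\medskip\noindent\textbf{Passage from $L^2$ to $H^1$.}
The function $g\circ\Pi_N$ is $2N$-Lipschitz for the $L^2$-norm. Mollifying in the finite-dimensional space $\Pi_NH^1$, we find $g_N\in C^1(H^1)$ with $[g_N]_B\le2N$ and $|g_N-g\circ\Pi_N|\le1/N$. By \eqref{tail}, $|P_ng-P_ng_N|\le C(q_1^n+N^{-1})$ on $B$. Theorem~\ref{thm:criterion}, applied to $g_N$, then gives
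\[
\osc_BP_ng\le C\big(Ne^{-\gamma_0n}+q_1^n+N^{-1}\big),\qquad n\ge n_0.
\]
Choosing $N=\lceil e^{\gamma_0n/2}\rceil$, and using $|g|\le1$ for $n<n_0$, we obtain $C,\gamma_1>0$ such that
\begin{equation}\label{oscH1}
\osc_BP_ng\le Ce^{-\gamma_1n}\quad\text{for all }n\ge0.
\end{equation}

\medskip\noindent\textbf{The invariant measure and its support.}
Let $\mu_n$ be the law of $S_n(0)$. By \eqref{absorb}, $S_k(0)\in B$ for all $k$. Since $P_{n+k}g(0)=\E P_ng(S_k(0))$, estimate \eqref{oscH1} yields $\|\mu_{n+k}-\mu_n\|_L^*\le Ce^{-\gamma_1n}$. Hence $\mu_n$ converges to some $\mu\in\mathcal P(H^1)$, which is invariant because $P_1$ preserves bounded continuous functions. Using \eqref{oscH1} once more,
\begin{equation}\label{onB}
\Big|P_ng(u)-\int g\,d\mu\Big|\le Ce^{-\gamma_1n}\quad\text{for all }u\in B,\ n\ge0.
\end{equation}
Each set $B_k$ is closed in $H^1$, and $\mu_n(B_k)=1$ for $n\ge k$. So $\mu(B_k)=1$ for all $k\ge n_0$, and $\mu(\att)=1$. The set $\att$ is closed in $H^1$ and, by Corollary~\ref{cor:regularity}, bounded in every $H^m$. The support of $\mu$ is therefore compact in $H^1$, bounded in every $H^m$, and contained in $C^\infty(\T)$.

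\medskip\noindent\textbf{Arbitrary initial states and uniqueness.}
Let $u_0\in H^1$. If $E(u_0)\le e^{\beta n/2}$, then $S_{\lceil n/2\rceil}(u_0)\in B$ by \eqref{absorb}. The Markov property and \eqref{onB} give
\[
\|\mathscr D(u_n)-\mu\|_L^*\le Ce^{-\gamma_1\lfloor n/2\rfloor}.
\]
Otherwise, $\|\mathscr D(u_n)-\mu\|_L^*\le2\le2E(u_0)e^{-\beta n/2}$. This proves \eqref{mixing} with $\gamma=\frac12\min\{\beta,\gamma_1\}$.

Finally, if $\nu\in\mathcal P(H^1)$ is invariant, then $\int g\,d\nu=\int P_ng\,d\nu\to\int g\,d\mu$ by \eqref{mixing} and dominated convergence. Hence $\nu=\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, \emph{Comm. Math. Phys.} 265 (2006).

\bibitem{CXZ} Y. Chen, S. Xiang and Z. Zhang, Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded degenerate noise, arXiv:2604.05911.

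\bibitem{CXZZ} Y. Chen, S. Xiang, Z. Zhang and J.-C. Zhao, Exponential mixing for the randomly forced NLS equation, arXiv:2506.10318.

\bibitem{CL} I. Chueshov and I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{DO} A. Debussche and C. Odasso, Ergodicity for a weakly damped stochastic non-linear Schr\"odinger equation, \emph{J. Evol. Equ.} 5 (2005).

\bibitem{DF} W. Doeblin and R. Fortet, Sur des cha\^ines \`a liaisons compl\`etes, \emph{Bull. Soc. Math. France} 65 (1937).

\bibitem{Gla} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, \emph{Ann. Inst. Fourier} 13 (1963).

\bibitem{Gou} O. Goubet, Regularity of the attractor for a weakly damped nonlinear Schr\"odinger equation, \emph{Appl. Anal.} 60 (1996).

\bibitem{HM06} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).

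\bibitem{HM08} M. Hairer and J. C. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations, \emph{Ann. Probab.} 36 (2008).

\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020).

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{LS} D. Lafontaine and B. Shakarov, Scattering for defocusing NLS with inhomogeneous nonlinear damping and nonlinear trapping potential, arXiv:2603.11765.

\bibitem{LM} K. Le Balc'h and J. Martin, Global stabilization of the cubic defocusing nonlinear Schr\"odinger equation on the torus, arXiv:2310.10805.

\bibitem{LLL} Z. Lian, R. Liu and K. Lu, Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise, arXiv:2608.18075.

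\bibitem{LL} R. Liu and K. Lu, Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise, arXiv:2608.28459.

\bibitem{LLS} R. Liu, K. Lu and L. Shi, Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise, arXiv:2609.08645.

\bibitem{LWXZZ} Z. Liu, D. Wei, S. Xiang, Z. Zhang and J.-C. Zhao, Exponential mixing for random nonlinear wave equations: weak dissipation and localized control, preprint, 2024.

\bibitem{NZZ} V. Nersesyan, D. Zhang and C. Zhou, On the chaotic behavior of the Lagrangian flow of the 2D Navier--Stokes system with bounded degenerate noise, arXiv:2406.17612.

\bibitem{Sar} A. Sarychev, Controllability of the cubic Schr\"odinger equation via a low-dimensional source term, \emph{Math. Control Relat. Fields} 2 (2012).

\end{thebibliography}

\end{document}
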